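\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title[Cup products and the vanishing of higher multiplications]{Cup products and the optimal vanishing range for the minimal $C_\infty$-model of an $(r-1)$-connected closed manifold}
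\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Fiorenza--L\^e proved that an $(r-1)$-connected closed manifold of dimension $n\le \ell(r-1)+2$ has a minimal model with $m_k=0$ for $k\ge \ell-1$. Fiorenza--L\^e gained two dimensions when $b_r=1$. We determine the optimal bound for every $r\ge2$, every $\ell\ge 4$ and every cup product $\Sym^2H^r\to H^{2r}$. It is $n\le \ell(r-1)+2+\gamma$. If $r$ is even and the product is injective, then $\gamma=1+\lceil(\ell-1)/(b_r+1)\rceil$, which is unbounded in $\ell$. Otherwise $\gamma\in\{0,1,2\}$ is read off from the holonomy Lie algebra of the product. In each higher dimension we construct a closed manifold with the given product for which the conclusion fails, even for $A_\infty$-models. We also obtain the optimal bound $n\le(\ell-4)(r-1)+2s-2$ for manifolds whose cohomology is a complete intersection below degree $s$, and an exact criterion for discarding the highest multiplications on a given cohomology algebra.
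\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational homotopy type of a simply connected closed manifold $M$ is recorded by a minimal $C_\infty$-structure $(m_2,m_3,\dots)$ on its cohomology $H$, and $M$ is formal when this structure can be chosen with $m_k=0$ for $k\ge3$ \cite{Quillen,Sullivan,Kadeishvili}. Let $M$ be $(r-1)$-connected of dimension $n$, with $r\ge 2$. In 1979 Miller \cite{Miller} proved formality for $n\le 4r-2$. Cavalcanti \cite{Cavalcanti} reached $n\le 4r$ in two situations: when $b_r=1$, and when $b_r=2$ and multiplication by some class is an isomorphism $H^r\to H^{n-r}$. Crowley--Nordstr\"om \cite{CN} and Nagy--Nordstr\"om \cite{NN} found the complete obstructions to formality for $n\le 5r-3$ and $n=5r-2$, respectively.

Beyond the range of formality one asks how many multiplications are needed. Fiorenza--Kawai--L\^e--Schwachh\"ofer \cite{FKLS} showed that $m_2$ and $m_3$ suffice for $n\le 5r-3$. Zhou \cite{Zhou} proved that, for $\ell\ge4$ and
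\begin{equation}\label{eq:zhou}
n\le \ell(r-1)+2,
\end{equation}
there is a minimal $A_\infty$-model with $m_k=0$ for all $k\ge\ell-1$. Fiorenza--L\^e \cite{FL} obtained this for unital $C_\infty$-models. They also proved Zhou's conjecture that $n\le \ell(r-1)+4$ is enough when $b_r=1$; see also \cite{MSZ} for an approach through cyclic models. Emprin \cite{Emprin} treated other coefficient rings. Recently L\^e \cite[Theorem 6.1]{Le} gained one dimension over \eqref{eq:zhou} for $\ell=5$ and $b_r\le2$.

These results on higher multiplications use only Betti numbers. In this paper we bring in the cup product. Let $b=b_r\geq1$, and let $K$ be the kernel of $\Sym^2H^r\to H^{2r}$, where $\Sym$ is the graded symmetric power. Let $\h$ be the holonomy Lie algebra: it is generated by the dual of $H^r$, placed in degree $r-1$, subject to the quadratic relations $K^\perp$. Let $\lambda(\h)$ be the target of the universal invariant symmetric bilinear form on $\h$. Indicating word length by a superscript, put
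\begin{equation}\label{eq:gamma}
\gamma=\begin{cases}
0&\text{if }\lambda(\h)^{(\ell)}\ne0,\\
1&\text{if }\lambda(\h)^{(\ell)}=0\text{ and }\h^{(\ell-1)}\neq0,\\
2&\text{if }\h^{(\ell-1)}=0,\text{ and $r$ is odd or }K\ne0,\\
1+\left\lceil\dfrac{\ell-1}{b+1}\right\rceil&\text{if $r$ is even and }K=0.
\end{cases}
\end{equation}
Our main result (Theorem \ref{thm:main}) says that the multiplications $m_k$ with $k\ge\ell-1$ can be removed for all $n$-manifolds with the given $b$ and $K$ \emph{if and only if}
\[
n\le \ell(r-1)+2+\gamma .
\]
This contains both vanishing theorems of \cite{FL}, and it extends Cavalcanti's result for $b_r=2$ to all $\ell$. In the last case of \eqref{eq:gamma} the improvement over \eqref{eq:zhou} grows linearly with $\ell$. For instance, if $b_r=1$ and the generator has nonzero square, the bound $\ell(r-1)+4$ of Zhou's conjecture becomes $\ell(r-1)+3+\lfloor \ell/2\rfloor$.

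The plan of the paper is the following. Section \ref{sec:potential} encodes a minimal model by a potential, following Stasheff \cite{Stasheff} and Kontsevich \cite{Kontsevich}. Section \ref{sec:ring} decides when the highest multiplications on a given algebra $H$ can be discarded without changing the others (Theorem \ref{thm:ring}). Section \ref{sec:main} proves the main theorem. In Section \ref{sec:ci} we show that $n\le(\ell-4)(r-1)+2s-2$ is the optimal bound when $H$ is a complete intersection below degree $s$ (Theorem \ref{thm:ci}). Section \ref{sec:final} sums up and says what remains open.

\section{Minimal unital $C_\infty$-algebras and their potentials}\label{sec:potential}

In this section we recall the description of minimal models by free Lie algebras. The material is known \cite{Stasheff,Kontsevich,HL}; we include short proofs of the formulas that we use. Throughout the paper $\K$ is a field of characteristic zero, $r\ge2$ and $\ell\ge4$.

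\subsection{Poincar\'e DGCAs and Lie models}

\begin{definition}[cf.\ \cite{FKLS,FL}]
A \emph{Poincar\'e DGCA of degree $n$} is a non-negatively graded DGCA $\Aa^*$ over $\K$ with finite dimensional cohomology $H$, together with a functional $\int$ on $H^n$ such that $(\alpha,\beta)\mapsto\int\alpha\beta$ is nondegenerate. It is \emph{$(r-1)$-connected} if $H^0=\K$ and $H^i=0$ for $0<i<r$. An \emph{enrichment} of $H$ is a minimal unital $C_\infty$-structure whose $m_2$ is the product of $H$. A \emph{minimal model} of $\Aa^*$ is an enrichment that is $C_\infty$-quasi-isomorphic to $\Aa^*$.
\end{definition}

All our Poincar\'e DGCAs are $(r-1)$-connected. A manifold will be called $(r-1)$-connected if it is simply connected and its rational cohomology is $(r-1)$-connected. Minimal models exist and are unique up to isomorphism, and every enrichment is a minimal model of some DGCA \cite{CG,LV}.

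Put $V_{i-1}=(H^i)^\vee$ for $0<i<n$, and let $z$ be a generator of degree $n-1$ dual to the top class. We write $\LL$ for free graded Lie algebras, call the generators \emph{letters}, and set $L=\LL(V)$. Enrichments correspond to differentials $\p=\p_2+\p_3+\cdots$ of degree $-1$ on $\LL(V\oplus\K z)$. Here $\p_k$ is dual to $m_k$ and sends letters to brackets of length $k$. Isomorphisms of enrichments correspond to isomorphisms of differential Lie algebras. The same dictionary holds for minimal unital $A_\infty$-structures, with the tensor algebra $T(V\oplus \K z)$. Length is bounded in each degree, so all exponentials below are finite sums.

For degree reasons $\p$ preserves $L$. In a homogeneous basis $(v_p)$ of $V$, Poincar\'e duality reads
\[
\p_2z=\omega=\sum\omega^{pq}v_pv_q=\tfrac12\sum\omega^{pq}[v_p,v_q],
\]
with $(\omega^{pq})$ invertible and graded antisymmetric. We call an enrichment \emph{cyclic} if $\p z=\omega$. A cyclic enrichment is thus a differential on $L$ with $\p\omega=0$.

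\begin{lemma}[Stasheff]\label{lem:cyclic}
Every enrichment is isomorphic to a cyclic one.
\end{lemma}
\begin{proof}
Suppose $\p z=\omega+\omega_k+\cdots$, where $\omega_k$ has length $k\ge3$. For a derivation $\theta$ of $L$ we have $\theta\omega=\sum\omega^{pq}[\theta v_p,v_q]$. Hence $\omega_k=\theta\omega$ for some $\theta$ of degree $0$ raising length by $k-2$. Put $\theta z=0$. Replacing $\p$ by $e^{-\theta}\p e^{\theta}$ removes $\omega_k$ and keeps $\p_2$. Now iterate.
\end{proof}

\subsection{Potentials}

For a graded Lie algebra $\g$, let $\lambda(\g)$ be spanned by bilinear symbols $\la a,a'\ra$ subject to
\[
\la a,a'\ra=(-1)^{|a||a'|}\la a',a\ra,\qquad \la[a,a'],a''\ra=\la a,[a',a'']\ra .
\]
By the Poincar\'e--Birkhoff--Witt theorem, $\la a,a'\ra\mapsto\tr(aa')$ embeds $\lambda(\g)$ into $\Uu\g/[\Uu\g,\Uu\g]$, where $\Uu\g$ is the enveloping algebra and $\tr$ is the projection. A monomial of $\lambda(L)$ can be rewritten as $\la a,v\ra$, with $v$ any chosen one of its letters.

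Let $\dot V$ be a copy of $V$, and let $C\subset\lambda(\LL(V\oplus\dot V))$ be the part linear in $\dot V$. The map $a\otimes v\mapsto\la a,\dot v\ra$ identifies $L\otimes V$ with $C$. Let $D\colon L\to\LL(V\oplus\dot V)$ be the derivation $v\mapsto\dot v$. It induces a map $D\colon\lambda(L)\to C$. A derivation $\delta$ of $L$ acts on $C$ through $\delta\dot v=D\delta v$, and then $\delta D=D\delta$.

If $E$ is a derivation of $L$ of degree $0$, the substitution $\dot v\mapsto Ev$ gives a map $\epsilon_E\colon C\to\lambda(L)$ with
\begin{equation}\label{eq:euler}
\epsilon_ED=E,\qquad \epsilon_E\delta=\delta\epsilon_E\quad\text{whenever }[\delta,E]=0 .
\end{equation}
This is the contraction with an Euler field, as used in cyclic homology \cite{Goodwillie}. Finally, the formula
\[
c(\theta)=\sum\omega^{pq}\la\theta v_p,\dot v_q\ra
\]
defines a linear isomorphism from the derivations of $L$ onto $C$.

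\begin{proposition}[Kontsevich]\label{prop:ham}
Let $\delta$ and $\theta$ be derivations of $L$.
\begin{enumerate}
\item If $\delta\omega=0$, then $c([\delta,\theta])=\delta c(\theta)$.
\item We have $\theta\omega=0$ if and only if $c(\theta)=D\Psi$ for some $\Psi\in\lambda(L)$. Such a $\Psi$ is unique, and we write $\theta=\theta_\Psi$.
\end{enumerate}
In particular, $[\delta,\theta_\Psi]=\theta_{\delta\Psi}$ if $\delta\omega=0$.
\end{proposition}
\begin{proof}
(1) For a word $w_1\cdots w_k$ in $T(V)$ put, with Koszul signs,
\[
\beta(w_1\cdots w_k)=\sum_{i<j}\pm\tr(w_1\cdots\theta w_i\cdots\dot w_j\cdots w_k).
\]
In $\beta([a,a'])$ the terms with $w_i$ and $w_j$ in the same factor cancel. So
\[
\beta([a,a'])=\la\theta a,Da'\ra-(-1)^{|a||a'|}\la\theta a',Da\ra.
\]
By the antisymmetry of $\omega$, the equation $\beta(\delta\omega)=0$ becomes
\[
\sum\omega^{pq}\bigl(\la\theta\delta v_p,\dot v_q\ra+(-1)^{|\delta||v_p|}\la\theta v_p,D\delta v_q\ra\bigr)=0,
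\]
which is the assertion.

(2) View $C=L\otimes V$ inside $T(V)$, and let $\tau$ be the graded cyclic rotation of words. Then $1-\tau$ is the bracket $L\otimes V\to L$, so $\theta\omega=(1-\tau)c(\theta)$. In length $k$ we have $D\,\tr=1+\tau+\dots+\tau^{k-1}$ and $\tr\, D=k$. Hence $D$ identifies $\lambda(L)$ with the kernel of $1-\tau$ on $C$.
\end{proof}

The last argument applies to any $V$. Let $X$ have dimension $b$ and be concentrated in one degree. In both parities, $\LL(X)^{(4)}$ and $\LL(X)^{(5)}$ have dimensions $(b^4-b^2)/4$ and $(b^5-b)/5$. Therefore
\begin{equation}\label{eq:five}
\dim\lambda(\LL(X))^{(5)}=b(b^2-1)(b^2-4)/20 .
\end{equation}

A cyclic enrichment has a \emph{potential} $\Phi=\Phi_3+\Phi_4+\cdots\in\lambda(L)$ of degree $n-3$, where $\Phi_k$ has length $k$ and $\p_{k-1}=\theta_{\Phi_k}$ on $L$. For $k\geq4$, the multiplication $m_{k-1}$ vanishes exactly when $\Phi_k$ does. \emph{Our task is therefore to remove $\Phi_k$ for all $k\ge\ell$.}

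Define the \emph{excess} of an element of length $k$ and degree $d$ to be $d-k(r-1)$. It is additive over letters and non-negative. The excess of $\Phi_k$ is
\[
e_k=n-3-k(r-1).
\]
So $\Phi_k=0$ when $e_k<0$, which already proves the bound \eqref{eq:zhou}.

\begin{lemma}\label{lem:gauge}
Let $\Phi$ be the potential of a cyclic enrichment and let $k\ge4$.
\begin{enumerate}
\item We have $\p_2\Phi_k=-\frac12\sum_{i=3}^{k-2}\p_i\Phi_{k+2-i}$.
\item Let $\xi\in\lambda(L)$ have length $k-1$ and degree $n-2$. Then $\Phi'=e^{\theta_\xi}\Phi$ is the potential of an isomorphic cyclic enrichment. It satisfies $\Phi'_i=\Phi_i$ for $i<k$ and $\Phi'_k=\Phi_k-\p_2\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Proposition \ref{prop:ham} to $\sum_{i+j=k+1}[\p_i,\p_j]=0$. For (2), conjugate $\p$ by $e^{\theta_\xi}$. The derivation $\theta_\xi$ raises length by $k-3\ge1$, and $[\theta_\xi,\p_2]=-\theta_{\p_2\xi}$.
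\end{proof}

\section{The highest multiplications on a given cohomology algebra}\label{sec:ring}

In this section $H$ is fixed. We characterize when its highest multiplications can be discarded while the others stay as they are.

Let $W=V_{\le2r-2}$ be the span of the letters of excess at most $r-1$. For degree reasons, every derivation of degree $-1$ that raises length vanishes on $W$, and $\p_2V_{\le3r-2}\subset[W,W]$. The Lie algebra
\[
\hh=\LL(W)/(\p_2V_{\le3r-2})
\]
is graded by length and by degree, and it depends only on the algebra $H$.

\begin{theorem}\label{thm:ring}
Let $H$ be an $(r-1)$-connected Poincar\'e algebra of degree $n\le(\ell+1)(r-1)+3$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda(\hh)^{(\ell)}$ and $\lambda(\hh)^{(\ell+1)}$ vanish in degree $n-3$.
\item[(b)] Every cyclic enrichment $(m_k)$ of $H$ is isomorphic to an enrichment $(m_2,\dots,m_{\ell-2},0,0,\dots)$.
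\end{enumerate}
\end{theorem}
\begin{proof}
We have $e_k<0$ for $k\ge\ell+2$, and $e_k\le r-1$ for $k=\ell,\ell+1$.

Assume (a). Then $\Phi_\ell$ lies in the kernel of $\lambda(\LL(W))\to\lambda(\hh)$. This kernel is spanned by the elements $\la\p_2y,a\ra=\p_2\la y,a\ra$ with $y\in V_{\le3r-2}$ and $a\in\LL(W)$. So Lemma \ref{lem:gauge}(2) removes $\Phi_\ell$. We then remove $\Phi_{\ell+1}$ in the same way.

Assume (b). Let $\Psi\in\lambda(\LL(W))$ have degree $n-3$ and length $k\in\{\ell,\ell+1\}$. Both $\p_2$ and $\theta_\Psi$ vanish on $W$, hence on $\Psi$. So $\p=\p_2+\theta_\Psi$ is a cyclic enrichment. By (b), $\p=f^{-1}\p_2f$ for an automorphism $f$ of $\LL(V\oplus\K z)$.

We now use the grading argument behind Kaledin's class \cite{Kaledin}. Let $N$ be the derivation that multiplies by length. Then
\[
[N,\p]=\p_2+(k-2)\theta_\Psi,\qquad [f^{-1}Nf,\p]=\p .
\]
Thus $\eta=N-f^{-1}Nf$ satisfies $[\eta,\p]=(k-3)\theta_\Psi$. Since $\eta$ raises length, its component $\eta'$ raising length by $k-3$ satisfies $[\eta',\p_2]=(k-3)\theta_\Psi$. This component preserves $L$, so Proposition \ref{prop:ham} gives
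\[
(k-3)D\Psi=-\p_2c(\eta').
\]
The derivation $Ev=(|v|+1)v$ commutes with $\p_2$, and $E\Psi=(n-3+k)\Psi$. By \eqref{eq:euler}, $\Psi=\p_2\xi$ for some $\xi$ of length $k-1$ and degree $n-2$.

The excess of $\xi$ is $e_k+r\le2r-1$. Each monomial of $\xi$ therefore has at most one letter outside $W$, and that letter has degree at most $3r-2$. Hence $\Psi=\p_2\xi$ maps to zero in $\lambda(\hh)$. This proves (a).
\end{proof}

For $\ell=4$, condition (b) is intrinsic formality. In that case, and for $n\le5r-3$, the theorem is another form of \cite[Corollary 1.13]{CN}. For larger $\ell$ it is essential in (b) that the lower multiplications are kept, as the next example shows.

\begin{example}\label{ex:nonlinear}
Let $\ell=5$ and $n=5r-2$. Let $X$ have dimension $3$ and degree $r-1$. Let $(\nu_\alpha,x_\alpha)$ run through the pairs formed by a basis vector of $[X,X]$ and a basis vector of $X$. Let $F$ have a basis $\phi_\alpha,\phi'_\alpha$ in degree $2r-2$. Put $V=X\oplus F\oplus F^*\oplus X^*$, where $\omega$ pairs each space with its starred copy. The potential $\Phi_3=\sum\la[\phi_\alpha,\phi_\alpha'],x_\alpha\ra$ defines a Poincar\'e algebra $H$. The relations of $\hh$ lie in $[F,X]$, so (a) fails by \eqref{eq:five}.

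Nevertheless, every enrichment of $H$ is isomorphic to one with $m_k=0$ for $k\ge4$. Indeed, a potential has the form $\Phi_3+\Phi_4+\Phi_5$, where $\Phi_5$ involves only $X$, and $\Phi_4$ involves only $X$ and $F$ and is linear in $F$. Given a linear map $\mu\colon F\to[X,X]$, there is $\xi\in\la[X,X],F^*\ra$ with $\theta_\xi|_F=\mu$ and $\theta_\xi|_X=0$. The length $5$ component of $e^{\theta_\xi}\Phi$ is
\[
\Phi_5+\Phi_4(\mu)+\sum\la[\mu\phi_\alpha,\mu\phi'_\alpha],x_\alpha\ra ,
\]
where $\Phi_4(\mu)$ is obtained by substituting $\mu\phi$ for each $\phi\in F$.

Set $\mu\phi'_\alpha=t\nu_\alpha$. The expression is then affine in the remaining unknowns $\mu\phi_\alpha$, with linear part of the form $tA+B$. The map $A$ is onto, because $\lambda(\LL(X))^{(5)}$ is spanned by the elements $\la[\nu,\nu'],x\ra$ with $\nu,\nu'\in[X,X]$ and $x\in X$. So $tA+B$ is onto for all but finitely many $t$, and the expression can be made zero.
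\end{example}

\section{The optimal dimension bound for a given cup product in degree $r$}\label{sec:main}

In this section we prove the main theorem. Fix $b\ge1$, a vector space $H^r$ of dimension $b$ in degree $r$, and a subspace $K\subset\Sym^2H^r$. We say that a Poincar\'e DGCA has \emph{type $(b,K)$} if its cohomology in degree $r$ can be identified with $H^r$ so that $K$ is the kernel of the product.

Put $X=V_{r-1}$. The space $[X,X]\subset\LL(X)$ is dual to $\Sym^2H^r$, and
\[
\h=\LL(X)/(K^\perp).
\]
For $n>2r$ we have $K^\perp=\p_2V_{2r-1}$, so there is a natural map $\h\to\hh$.

The four cases in \eqref{eq:gamma} are exhaustive and disjoint. Indeed, $\h^{(\ell-1)}=0$ implies $\lambda(\h)^{(\ell)}=0$, and $\h$ is abelian when $K=0$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\ell\ge4$, and let $\gamma$ be given by \eqref{eq:gamma}.
\begin{enumerate}
\item If $n\le\ell(r-1)+2+\gamma$, then every $(r-1)$-connected Poincar\'e DGCA of degree $n$ and type $(b,K)$ has a minimal unital $C_\infty$-model with $m_k=0$ for all $k\ge\ell-1$.
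\item If $n>\ell(r-1)+2+\gamma$, there is an $(r-1)$-connected Poincar\'e DGCA of degree $n$ and type $(b,K)$ such that $m_{\ell-1}\ne0$ in each of its minimal unital $A_\infty$-models. For $\K=\Q$ it can be taken to be a model of a closed smooth manifold.
\end{enumerate}
\end{theorem}

We first treat the last case of \eqref{eq:gamma}, then construct the examples, and then assemble the proof.

\subsection{Even $r$ and no quadratic relations}

Assume that $r$ is even, $K=0$ and $n>2r$. Here a cohomological vanishing result is not enough by itself: by Lemma \ref{lem:gauge}(1), the lower multiplications might force $\Phi_k\neq0$. We control them by a weight filtration.

Choose $Y\subset V_{2r-1}$ such that $\p_2\colon Y\to[X,X]$ is bijective. Choose a graded complement $U$ of $X\oplus Y$ in $V$. Let $\p^0$ be the derivation that equals $\p_2$ on $Y$ and vanishes on $X\oplus U$. Write $\#X$, $\#Y$, $\#U$ for the numbers of letters of each kind in a monomial; $\p^0$ is homogeneous for this triple grading. Define the \emph{weight} of a monomial to be
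\[
-\#X+b\,\#U+(2b+1)\,\#Y .
\]
Then $\p^0$ lowers the weight by exactly $2b+3$.

\begin{lemma}\label{lem:homL}
In length at least $2$, the homology of $(L,\p^0)$ is concentrated in weight $\ge0$. Its part with $\#U=0$ is concentrated in weight $\ge b+1$.
\end{lemma}
\begin{proof}
Let $\kk$ be the kernel of the projection of $L$ onto the abelian Lie algebra $X$. Then $L=X\oplus\kk$ as a complex.

The space $Q=\kk/[\kk,\kk]$ is a module over the enveloping algebra of the abelian Lie algebra $X$. Since $X$ is odd, this is the exterior algebra $\Lambda$ on $b$ generators. The module $Q$ is generated by $[X,X]$, $Y$ and $U$, and its differential is $\Lambda$-linear. Thus $Q=Q_0\oplus Q_1$, where
\[
Q_0=\Lambda\cdot[X,X],\qquad Q_1=\Lambda\cdot(Y\oplus U),\qquad \p^0Q_1=Q_0 .
\]
Hence $H(Q)\subset Q_1$, and on $H(Q)$ we have
\begin{equation}\label{eq:count}
\#X\le b\,(\#Y+\#U).
\end{equation}

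A subalgebra of a free graded Lie algebra is free \cite[\S21]{FHT}. So the lower central series of $\kk$ has associated graded complex $\LL(Q)$, whose homology is $\LL(H(Q))$. This filtration is finite in each length and \eqref{eq:count} is additive, so \eqref{eq:count} holds on $H(\kk)$. The weight on $H(\kk)$ is therefore at least $(b+1)\#Y$. If $\#U=0$, then \eqref{eq:count} forces $\#Y\ge1$.
\end{proof}

\begin{lemma}\label{lem:homlambda}
Every $\p^0$-cycle $\Psi\in\lambda(L)$ of length at least $4$ and weight less than $b$ is a $\p^0$-boundary.
\end{lemma}
\begin{proof}
We may assume that $\Psi$ is homogeneous for the triple grading. Give dotted letters the weights of the undotted ones. The complex $C$ is the direct sum of the subcomplexes $L\otimes\dot U$ and $L\otimes(\dot X\oplus\dot Y)$.

Suppose that $\#U>0$. The component of $D\Psi$ in $L\otimes\dot U$ is a cycle whose coefficients in $L$ have negative weight. By Lemma \ref{lem:homL} it is a boundary. Let $E$ be the derivation that multiplies by $\#U$. It commutes with $\p^0$, and $\epsilon_E$ kills $L\otimes(\dot X\oplus\dot Y)$. By \eqref{eq:euler}, $E\Psi=\#U\cdot\Psi$ is a boundary.

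Suppose that $\#U=0$, and put $L'=\LL(X\oplus Y)$. Then $D\Psi$ is a cycle in $L'\otimes(\dot X\oplus\dot Y)$. This complex has the subcomplex $L'\otimes\dot X$, with quotient $L'\otimes\dot Y$. By Lemma \ref{lem:homL}, neither of these has homology in length $\ge4$ and weight $<b$. So $D\Psi$ is a boundary. Now apply \eqref{eq:euler} to the derivation $E$ that multiplies by $\#X+2\#Y$, which also commutes with $\p^0$.
\end{proof}

\begin{proposition}\label{prop:weight}
Every enrichment of $H$ is isomorphic to a cyclic one in which, for $k\ge4$,
\[
\Phi_k=0\quad\text{unless}\quad e_k\ge1+\left\lceil\frac{k-1}{b+1}\right\rceil .
\]
\end{proposition}
\begin{proof}
Start from a cyclic enrichment. We arrange, by induction on $k\ge4$, that $\Phi_k$ has weight $\ge b$, meaning that all its components do. Suppose that this holds for $\Phi_4,\dots,\Phi_{k-1}$.

We claim that $\p_2-\p^0$ and $\p_3,\dots,\p_{k-2}$ lower the weight by at most $2b+1$. They all vanish on $X\oplus Y$: the first by definition, the others because $2r-2<3r-3$. Let $u\in U$, which has weight $b$. Then $\p_2u$ has weight $\ge-2\geq -b-1$. For $3\le i\le k-2$, the element $\p_iu$ is a linear combination of coefficients of dotted letters in $D\Phi_{i+1}$. So it has weight $\ge b-(2b+1)=-b-1$. This proves the claim.

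By the claim and Lemma \ref{lem:gauge}(1), $\p_2\Phi_k$ has weight $\ge-b-1$. Let $\Psi$ be the component of $\Phi_k$ of lowest weight $w$, and suppose that $w<b$. The component of $\p_2\Phi_k$ of weight $w-2b-3<-b-1$ is $\p^0\Psi$, so $\p^0\Psi=0$. Lemma \ref{lem:homlambda} gives $\Psi=\p^0\xi$, where $\xi$ has length $k-1$, degree $n-2$ and weight $w+2b+3$.

By Lemma \ref{lem:gauge}(2) we may replace $\Phi_k$ by
\[
\Phi_k-\p_2\xi=(\Phi_k-\Psi)-(\p_2-\p^0)\xi,
\]
which has weight $>w$. The earlier components are unchanged. After finitely many such steps $\Phi_k$ has weight $\ge b$. This completes the induction, which ends once $e_k<0$.

Finally, letters in $X$, $U$ and $Y$ have excess $0$, at least $1$, and $r\geq2$, respectively. So a letter of excess $e$ has weight at most $(b+1)e-1$. If $\Phi_k\ne0$, summing over the letters of one of its monomials gives $b\le(b+1)e_k-k$. This is the stated inequality.
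\end{proof}

\subsection{Manifolds on which $m_{\ell-1}$ cannot be removed}

Now $r$ and $K$ are arbitrary again. The construction below is close to the Poincar\'e dualization of \cite{MSZ}, with an additional term in the potential. The symbol $*$ between Lie algebras denotes the free product.

\begin{proposition}\label{prop:examples}
Let $U$ be a finite dimensional graded vector space in degrees $\ge r$. Let $\Psi\in\lambda(\LL(X\oplus U))$ have length $\ell$ and degree $n-3$. Assume one of the following.
\begin{enumerate}
\item[(i)] $U=0$, and $\Psi$ is nonzero in $\lambda(\h)$.
\item[(ii)] $U=U'\oplus\K u$ with $u$ of maximal degree in $U$, and $\Psi=\la\rho,u\ra$, where $\rho\in\LL(X\oplus U')$ is nonzero in $\h*\LL(U')$.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main}(2) holds in degree $n$.
\end{proposition}
\begin{proof}
\emph{The algebra.} Let $(q_i)$ be a basis of $K^\perp$, and let $Y$ have a basis $(y_i)$ in degree $2r-1$. For each basis vector $v$ of $X\oplus U\oplus Y$, introduce a letter $v^*$ of degree $n-2-|v|$. Let $V$ be the span of all these letters, and put
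\[
\omega=\sum_v[v^*,v],\qquad \Phi=\sum_i\la q_i,y_i^*\ra+\Psi,\qquad\p=\theta_\Phi,\qquad \p z=\omega .
\]
The derivation $\p$ vanishes on $X\oplus U\oplus Y^*$, and it maps $V$ into the subalgebra generated by this space. Hence $\p^2=0$. Moreover $\p y_i=\pm q_i$, and $\p u^*=\rho$ in case (ii).

We have $n\ge4r-1$. So the letters of $Y^*$ have degree at least $2r-2\geq r$, and those of $U^*\oplus X^*$ have degree at least $3r-2$. Thus $V_{r-1}=X$ and $\p_2V_{2r-1}=K^\perp$. We obtain a minimal model of a Poincar\'e DGCA of degree $n$ and type $(b,K)$.

Over $\Q$ this is the Lie model of a simply connected rational space \cite{Quillen}, whose middle dimensional form is hyperbolic. By the Sullivan--Barge theorem \cite[Theorem 13.2]{Sullivan}, \cite{Barge}, applied with zero Pontryagin classes, a simply connected rational Poincar\'e space of dimension $\ge5$ with this property is rationally equivalent to a simply connected closed smooth manifold.

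\emph{The multiplication $m_{\ell-1}$.} After a linear change of letters, any minimal unital $A_\infty$-model has differential $\p'=f^{-1}\p f$, where $f$ is an automorphism of $T(V\oplus\K z)$ whose linear part is the identity. For degree reasons $f$ fixes $X$. Let
\[
\pi\colon T(V\oplus\K z)\to\Uu(\h*\LL(U))
\]
be the algebra map that kills all letters outside $X\oplus U$. It preserves length. The algebra map $g=\pi f^{-1}$ agrees with $\pi$ up to longer terms, and $g(q_i)=0$.

Let $w=u^*$ in case (ii), and let $w$ be any letter of $X^*$ in case (i). Then $f(w)-w$ involves only letters of degree less than $|w|$, and these lie in $X\oplus U\oplus Y\oplus Y^*$. So $\p(f(w)-w)$ belongs to the ideal generated by the $q_i$, and
\[
\pi\p'w=g\,\p f(w)=g\,\p w .
\]

In case (ii), the length $\ell-1$ component of $\pi\p'u^*=g(\rho)$ is $\pi(\rho)\ne0$.

In case (i), apply $\epsilon_E$ to $c(\p)=D\Phi$, where $E$ counts the letters from $X$. Summing over the basis of $X$, we get
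\[
\sum_x\la\p x^*,x\ra=2\sum_i\la q_i,y_i^*\ra+\ell\,\Psi .
\]
Applying $g$ gives $\sum_x\tr\bigl(\pi(\p'x^*)\,x\bigr)=\ell\,\pi(\Psi)$, which is nonzero and has length $\ell$.

In both cases $\p'_{\ell-1}\ne0$.
\end{proof}

The last part of the proof is unaffected by extension of scalars. It therefore applies also to the de Rham algebras of these manifolds.

\subsection{Proof of the main theorem and consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:cyclic} we start from a cyclic minimal model. If $e_\ell<0$ there is nothing to prove. This settles $\gamma=0$ and lets us assume $n\ge4r-1$.

In the second and third cases of \eqref{eq:gamma} we have $n\le\ell(r-1)+4\le(\ell+1)(r-1)+3$. So it suffices to check condition (a) of Theorem \ref{thm:ring}.

In the second case, $e_\ell=0$ and $e_{\ell+1}<0$. The only space to consider is the image of $\lambda(\h)^{(\ell)}=0$.

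In the third case, $e_k\le1$ for $k\ge\ell$. A monomial of length $k$ and degree $n-3$ then has at most one letter outside $X$. So it can be written as $\la a,v\ra$ with $a$ in the image of $\h^{(k-1)}=0$.

In the fourth case, for $k\ge\ell$ we have
\[
e_k\le e_\ell<\gamma\le1+\lceil(k-1)/(b+1)\rceil,
\]
and Proposition \ref{prop:weight} applies.

(2) We supply the data for Proposition \ref{prop:examples}. If $\gamma=0$ and $n=\ell(r-1)+3$, we use (i). In all other situations we use (ii), and we give $u$ the degree $n-3-|\rho|$.

If $\gamma\le1$ and $n\ge\ell(r-1)+4$, take $U'=0$ and choose $\rho\in\LL(X)^{(\ell-1)}$ nonzero in $\h$. Then $|u|\ge r$.

If $\gamma\ge2$, there are monomials $a_1,\dots,a_{\gamma-1}$ in $X$, of total length $\ell-\gamma$, each of which is nonzero in $\Uu\h$. In the fourth case of \eqref{eq:gamma} this holds because $\Uu\h$ is an exterior algebra on $b$ generators and $0\le\ell-\gamma\le(\gamma-1)b$. In the third case take $a_1=x^{\ell-2}$. Here $x\in X$ is any nonzero element if $r$ is odd. If $r$ is even, choose $x$ with $[x,x]\ne0$ in $\h^{(2)}=K^\vee$. In both situations all powers of $x$ are nonzero, by the Poincar\'e--Birkhoff--Witt theorem.

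Let $U'$ have a basis $u_1,\dots,u_{\gamma-1}$ in degree $r$. Using the adjoint action, put
\[
\rho=[a_1\cdot u_1,[a_2\cdot u_2,[\dots,a_{\gamma-1}\cdot u_{\gamma-1}]\dots]] .
\]
The ideal generated by $U'$ in $\h*\LL(U')$ is the free Lie algebra on $\Uu\h\otimes U'$, so $\rho$ is nonzero there. It has length $\ell-1$ and degree $(\ell-1)(r-1)+\gamma-1$. Hence $|u|\ge r$ whenever $n\ge\ell(r-1)+3+\gamma$.
\end{proof}

\begin{corollary}\label{cor:syzygy}
Let $\Aa^*$ be an $(r-1)$-connected Poincar\'e DGCA of degree $n\le\ell(r-1)+4$ and type $(b,K)$. If the multiplication $H^r\otimes K\to\Sym^3H^r$ is injective, then $\Aa^*$ has a minimal model with $m_k=0$ for $k\ge\ell-1$. This applies when $b=1$. It also applies when $b=2$ and multiplication by some $\varphi\in H^{n-2r}$ is an isomorphism $H^r\to H^{n-r}$.
\end{corollary}
\begin{proof}
The space $\h^{(3)}$ is the quotient of $X\otimes K^\vee$ by the Jacobi identity, so it is dual to the kernel of $H^r\otimes K\to\Sym^3H^r$. Thus $\h^{(3)}=0$ and $\gamma\ge2$.

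Injectivity is clear for $b=1$. For $b=2$, the nondegenerate form $\int\varphi\alpha\beta$ on $H^r$ vanishes on $K$. If $r$ is odd, this gives $K=0$. If $r$ is even, choose an orthogonal basis $\alpha,\beta$. Then $K$ lies in the span of $\alpha\beta$ and $\alpha^2-t\beta^2$ for some $t\ne0$. These two quadrics are coprime, so they satisfy no relation with linear coefficients.
\end{proof}

The case $b=1$ is Zhou's conjecture, proved in \cite{FL}. The case $b=2$, $\ell=4$ is Cavalcanti's theorem \cite{Cavalcanti}.

\begin{corollary}\label{cor:square}
Let $M$ be an $(r-1)$-connected closed $n$-manifold with $b_r=1$, and suppose that the generator of $H^r$ has nonzero square. If
\[
n\le\ell(r-1)+3+\lfloor\ell/2\rfloor,
\]
then $M$ has a minimal model with $m_k=0$ for $k\ge\ell-1$. In particular, $M$ is formal if $n\le4r+1$. These bounds are optimal.
\end{corollary}
\begin{proof}
Here $r$ is even and $K=0$, so $\gamma=1+\lfloor\ell/2\rfloor$.
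\end{proof}

\begin{remark}
If $b_r=1$ and the generator has square zero, then $\gamma=2$. So the bound of Zhou's conjecture is optimal in exactly this case, for every $\ell$. Non-formal examples with $b_r=1$ in dimension $4r+1$ were given in \cite{FM2}. For $\ell=5$ and $b\le2$, formula \eqref{eq:five} gives $\gamma\ge1$, which recovers the range $n\le5r-2$ of \cite[Theorem 6.1]{Le}.
\end{remark}

\section{Cohomology algebras that are complete intersections in low degrees}\label{sec:ci}

Theorem \ref{thm:main} exhausts the information carried by the product on $H^r$. In this section we show that products in higher degrees can improve \eqref{eq:zhou} by an arbitrarily large amount, for either parity of $r$. We use the Hodge homotopy transfer of \cite{FKLS,FL}.

\begin{definition}
The algebra $H$ is a \emph{complete intersection below degree $s$} if there is an algebra map $R=P/(f_1,\dots,f_c)\to H$ that is bijective in degrees less than $s$. Here $P$ is a free graded commutative algebra on finitely many generators of degree $\ge2$, and $f_1,\dots,f_c$ is a possibly empty regular sequence of decomposable elements of even degree.
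\end{definition}

Every $(r-1)$-connected $H$ has this property for $s=2r$, and for this $s$ the bound below is \eqref{eq:zhou}. For $\ell=4$ the next theorem also follows from the partial formality criterion of Fern\'andez and Mu\~noz \cite{FM}.

\begin{theorem}\label{thm:ci}
Let $\Aa^*$ be an $(r-1)$-connected Poincar\'e DGCA of degree $n$ whose cohomology is a complete intersection below degree $s>2r$. If
\[
n\le(\ell-4)(r-1)+2s-2,
\]
then $\Aa^*$ has a minimal unital $C_\infty$-model with $m_k=0$ for $k\ge\ell-1$. For every larger $n$ there is a closed manifold satisfying the other hypotheses for which the conclusion fails.
\end{theorem}
\begin{proof}
\emph{A suitable model.} Let $B=(P\otimes\Lambda(y_1,\dots,y_c),\,dy_i=f_i)$ be the Koszul complex. The projection $B\to R$ is a quasi-isomorphism, and the map $R\to H$ is induced by a DGCA map $B\to\Aa^*$. Take a relative Sullivan model $B\otimes\Lambda Z\to\Aa^*$, with $Z$ in degrees $\ge s-1$ \cite[\S14]{FHT}. Then
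\[
\Aa'=R\otimes_B(B\otimes\Lambda Z)
\]
is weakly equivalent to $\Aa^*$. It equals $\K$ in degree $0$, vanishes in degree $1$, and contains $R$ as a subalgebra of closed elements. Extend $\int$ linearly to all elements of degree $n$.

By H\'ajek's theorem \cite[Theorem 1.1]{Hajek}, a DGCA of this kind embeds quasi-isomorphically, and compatibly with $\int$, into a DGCA $\widehat\Aa$ with a Hodge decomposition. This means that $\widehat\Aa=\Hh\oplus d\widehat\Aa\oplus\mathcal C$, where $\Hh\oplus d\widehat\Aa=\ker d$, and $\mathcal C$ is orthogonal to $\Hh\oplus\mathcal C$ for the pairing $\int\alpha\beta$. Any complement of $d\widehat\Aa$ in $\ker d$ can serve as $\Hh$ \cite[Remark 2.6]{FKLS}. We choose $\Hh\supset R^{<s}$. The associated Hodge homotopy $d^-$ vanishes on $\Hh\oplus\mathcal C$ and has image $\mathcal C$.

\emph{The vanishing.} Transfer the multiplication to $\Hh$ by means of $d^-$. By \cite{CG}, the result is a minimal unital $C_\infty$-model. For $\alpha_0,\dots,\alpha_k\in\Hh$, the number $\int m_k(\alpha_1,\dots,\alpha_k)\alpha_0$ is a signed sum over trivalent trees with leaves $\alpha_0,\dots,\alpha_k$. Each vertex carries the product and each internal edge carries $d^-$.

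Let $k\ge3$, and suppose that this number is nonzero. By unitality, $|\alpha_i|\ge r$ for $i\ge1$. Also $|\alpha_0|\ge r$: if $\alpha_0$ were a scalar, each tree would pair an element of $\mathcal C$ with an element of $\Hh\oplus\mathcal C$.

A trivalent tree with at least four leaves has two disjoint pairs of leaves such that the leaves in each pair meet at a vertex. If such a pair has total degree less than $s$, its product lies in $R^{<s}\subset\Hh$. The tree then contributes zero. Indeed, this product is killed by $d^-$ if the pair does not contain $\alpha_0$, and it is paired with an element of $\mathcal C$ if the pair does. Hence
\[
n+k-2=\sum_{i=0}^k|\alpha_i|\ge2s+(k-3)r,
\]
that is, $n\ge(k-3)(r-1)+2s-1$. For $k\ge\ell-1$ this contradicts the hypothesis.

\emph{Optimality.} Apply Proposition \ref{prop:examples}(ii) with $X=\K x$ and $K=\Sym^2H^r$. Let $U'=\K u_1$, where $|u_1|=s-r-1$, and let $\rho=\mathrm{ad}_x^{\ell-2}u_1$. If $n$ exceeds the bound, then $|u|=n-3-|\rho|\ge s-r-1$, as required.

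In the resulting algebra, the starred letters correspond to classes of degree $\ge s$, and products of classes of positive degree vanish below degree $n$. Let $P$ be free on the three classes dual to $x,u_1,u$. For even $r$, let $f_1$ be the square of the first class; for odd $r$, impose no relation. Then $R\to H$ is bijective below degree $s$.
\end{proof}

\section{Conclusions and final remarks}\label{sec:final}

\begin{enumerate}
\item For every cup product on $H^r$, Theorem \ref{thm:main} gives the exact set of dimensions in which all multiplications $m_k$ with $k\ge\ell-1$ can always be removed. The answer is the same for $C_\infty$-models and for $A_\infty$-models.

\item The product on $H^r$ improves the bound \eqref{eq:zhou} by at most two dimensions, except when $r$ is even and $H^r$ has no quadratic relation. In that case the coefficient of $\ell$ rises from $r-1$ to $r-1+1/(b_r+1)$.

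\item Theorems \ref{thm:ring} and \ref{thm:ci} use more of the cohomology algebra, and each is sharp for the information it uses. We have not determined, for each individual algebra $H$, the smallest number of multiplications that suffices for all its enrichments. Example \ref{ex:nonlinear} shows that the linear criterion of Theorem \ref{thm:ring} does not decide this question: once the lower multiplications may change, nonlinear equations enter.
\end{enumerate}

\end{document}
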